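\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{Bivariate asymptotics via a parabolic contour:\\ a short proof for large genus unicellular maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Elvey Price, Fang, Louf and Wallner for the number of unicellular maps with $n$ edges and genus $g$, in its whole range $n-2g=\omega(\log n)$. We write this number as an integral along a parabola. On that curve one elementary inequality bounds the integrand for all $n$ and all $g\geq1$, and the formula follows by dominated convergence. The same inequality also gives the asymptotics for $n-2g=O(\log n)$.
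\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the \emph{asymptotic enumeration} of \emph{unicellular maps} when the genus $g$ is allowed to depend on the number $n$ of edges. Estimates of this kind are closely tied to the geometry of random surfaces of high genus; see, e.g., \cite{ACCR,BudzinskiLouf,CKM}.

Harer and Zagier \cite{HZ} found both a linear recurrence and a closed generating series for the number $E(n,g)$ of unicellular maps. \emph{Bivariate asymptotics} were then obtained one regime at a time: by Chmutov and Pittel \cite{CP} for $n-2g$ close to $\log n$, by Angel, Chapuy, Curien and Ray \cite{ACCR} for $g/n$ away from $0$ and $1/2$, and by Curien, Kortchemski and Marzouk \cite{CKM} for $g=O(n^{1/3})$.

Elvey Price, Fang, Louf and Wallner \cite{EFLW} proved a single formula that holds as soon as $n-2g=\omega(\log n)$. They guess the answer from the recurrence and confirm it with a \emph{random walk}. This requires the guess to satisfy the recurrence up to a summable error, which they verify by separate expansions in three ranges of $g$, partly by computer algebra. To our knowledge, theirs is the only proof that has been written out in the full range. They also point out, without giving details, that the formula can be derived from the generating series by the saddle-point method.

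In this article we start from the generating series too, and we remove the step that makes a uniform saddle-point analysis laborious, namely the estimate of the integrand away from the saddle. We replace the usual circle by a \emph{parabola}, on which that estimate takes three lines (Lemma~\ref{lem:bound}). The contour is never cut into pieces, and the only case distinction is between fixed and growing genus. Apart from the Harer--Zagier recurrence, we use only textbook analysis, and every computation is done by hand.

The results are stated in Section~\ref{sec:results}, and the choice of contour is explained in Section~\ref{sec:ideas}. Section~\ref{sec:integral} contains the integral formula and the bound. We prove the main theorem in Section~\ref{sec:large}, and treat the remaining regime $n-2g=O(\log n)$ in Section~\ref{sec:small}. Section~\ref{sec:conclusion} compares the argument with earlier ones.

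\section{Main result on unicellular maps}\label{sec:results}

Glue the sides of a rooted $2n$-gon in pairs so as to obtain an orientable surface. The result is a \emph{unicellular map} with $n$ edges, and $E(n,g)$ counts the gluings for which the surface has genus $g$. Harer and Zagier \cite{HZ} proved that, for $n\geq1$,
\begin{equation}\label{eq:HZ}
(n+1)E(n,g)=2(2n-1)E(n-1,g)+(n-1)(2n-1)(2n-3)E(n-2,g-1),
\end{equation}
where $E(0,0)=1$, and $E(n,g)=0$ unless $0\leq 2g\leq n$. Throughout the paper we write
\[
m=n-2g\qquad\text{and}\qquad A(z)=\sum_{k\geq0}\frac{z^k}{2k+1}=\frac{\artanh\sqrt z}{\sqrt z}.
\]

For $\theta\in(0,1/2)$, define $\lambda=\lambda(\theta)\in(0,1/4)$ by
\begin{equation}\label{eq:lambda}
\theta=\frac12-2\lambda A(1-4\lambda)=\sum_{k\geq1}\frac{(1-4\lambda)^k}{4k^2-1}.
\end{equation}
The second equality comes from $\frac1{2k-1}-\frac1{2k+1}=\frac2{4k^2-1}$. The last sum decreases from $1/2$ to $0$ on $[0,1/4]$, so $\lambda$ is well defined. Set
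\begin{align*}
f(\theta)&=-\theta\log(1-4\lambda)-(1-2\theta)\log\lambda+2(\log2-1)\theta,\\
J(\theta)&=\sqrt{\frac{2}{\lambda(1-2\theta-4\lambda+4\theta\lambda)}}.
\end{align*}
Our aim is to prove the following statement, which is Theorem~1 of \cite{EFLW}.

\begin{theorem}[Maps with many vertices]\label{thm:main}
Let $g=g_n\geq0$ be integers with $(n-2g)/\log n\to\infty$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
E(n,g)\sim\frac1{2\sqrt\pi}\,\frac{\sqrt g\,(g/e)^g}{g!}\,n^{2g-2}e^{nf(g/n)}J(g/n).
\end{equation}
\end{theorem}

\begin{remark}[The planar case]\label{rem:planar}
As in \cite{EFLW}, the right-hand side of \eqref{eq:main} is defined at $g=0$ by continuity. When $\theta\to0$, equation \eqref{eq:lambda} gives $1-4\lambda\sim3\theta$, hence $f(\theta)\to\log4$ and $J(\theta)\sim2/\sqrt\theta$. The value at $g=0$ is therefore $4^n/\sqrt{\pi n^3}$. Since \eqref{eq:HZ} gives $E(n,0)=\frac1{n+1}\binom{2n}n$, this case follows from Stirling's formula.
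\end{remark}

The two other asymptotic formulas of \cite{EFLW} are the cases $c=0$ and $c>0$ of the next statement. We obtain both at once.

\begin{theorem}[Maps with few vertices]\label{thm:small}
Let $g=g_n\leq n/2$ be integers with $(n-2g)/\log n\to c\in[0,\infty)$. Then, as $n\to\infty$,
\[
E(n,g)\sim\frac{2^c}{\Gamma(c+1)}\,\frac{2^n\,n!}{\sqrt{\pi n^3}}\,\frac{(\log n)^{n-2g}}{(n-2g)!}.
\]
\end{theorem}

\section{Informal proof ideas: the choice of contour}\label{sec:ideas}

Up to an explicit factor, $E(n,g)$ is the integral of $A(z)^mz^{-g-1}/(1-z)$ around the origin. The function $A(z)^mz^{-g}$ has a saddle point at $t=1-4\lambda$.

\paragraph{The circle.} On $|z|=t$ the factor $z^{-g}$ has constant modulus, so the decay away from the saddle has to be extracted from $A(z)^m$. This calls for a quantitative cancellation estimate for $A$. The estimate must stay sharp when $t$ tends to $0$, and also when $t$ tends to the logarithmic singularity at $1$.

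\paragraph{The parabola.} We put $z=1-q^2$ and let $q$ run along a vertical line, so that $z$ describes a parabola with focus $1$. The function $A(1-q^2)$ is a positive combination of the functions $1/(q+x)$ with $x\geq0$, so its modulus on the line is largest at the real point. We need no decay from $A$ at all, because the explicit factor $z^{-g}$ now decays on the scale of the saddle, wherever $t$ lies in $(0,1)$.

\section{The contour integral}\label{sec:integral}

\subsection{Setup of the integral}

The first lemma is a form of the generating series of Harer and Zagier \cite{HZ}. We derive it from the recurrence, with the convention $(-1)!!=1$.

\begin{lemma}[Exact formula]\label{lem:exact}
For $0\leq2g\leq n$,
\[
E(n,g)=\frac{2^m(2n-1)!!}{(n+1)\,m!}\,[z^g]\frac{A(z)^m}{1-z}.
\]
\end{lemma}

\begin{proof}
Let $T(y)=2yA(y^2)$, so that $T'(y)=2/(1-y^2)$. For $0\leq 2g\leq n$ put
\[
a(n,g)=\frac{2^m}{m!}[z^g]\frac{A(z)^m}{1-z}=[y^n]\frac{T(y)^m}{m!\,(1-y^2)},
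\]
and put $a(n,g)=0$ otherwise. Then $a(0,0)=1$, and for $n\geq1$ and $0\leq 2g\leq n$,
\[
a(n,g)-a(n-2,g-1)=[y^n]\frac{T^m}{m!}=\frac1n[y^{n-1}]\frac{(T^m)'}{m!}=\frac2n\,a(n-1,g).
\]
Dividing \eqref{eq:HZ} by $(2n-1)!!$ shows that the numbers $(n+1)E(n,g)/(2n-1)!!$ satisfy the same recurrence, with the same boundary values.
\end{proof}

For $\re q>0$, define
\[
B(q)=\int_0^{\pi/2}\frac{d\varphi}{q+\cos\varphi}\qquad\text{and}\qquad H(q)=\frac{B(q)^m}{q\,(1-q^2)^{g+1}}.
\]
The function $B$ is holomorphic and has positive real part. For $0<q<1$, the substitution $w=\tan(\varphi/2)$ gives
\[
B(q)=\int_0^1\frac{2\,dw}{(1+q)-(1-q)w^2}=\frac2{\sqrt{1-q^2}}\artanh\sqrt{\frac{1-q}{1+q}}.
\]
Since $2\artanh x=\artanh\frac{2x}{1+x^2}$, this means that
\begin{equation}\label{eq:B}
B(q)=A(1-q^2)=\frac{\log\bigl(1+\sqrt{1-q^2}\bigr)-\log q}{\sqrt{1-q^2}}.
\end{equation}
By analytic continuation, the first expression for $B$ remains valid near $q=1$, and the second in the half-disc $|q|<1$, $\re q>0$. All logarithms and powers are principal.

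\begin{proposition}[Integral formula]\label{prop:integral}
For $0\leq 2g\leq n$ and any $r\in(0,1)$,
\[
E(n,g)=\frac{2^m(2n-1)!!}{(n+1)\,m!}\cdot\frac1\pi\int_\RR H(r+is)\,ds.
\]
\end{proposition}

\begin{proof}
The local change of variable $z=1-q^2$ gives
\[
[z^g]\frac{A(z)^m}{1-z}=\Res_{z=0}\frac{A(z)^m}{(1-z)z^{g+1}}=-2\Res_{q=1}H(q).
\]
In the half-plane $\re q\geq r$ the function $B$ is bounded, so $H(q)=O(|q|^{-3})$ at infinity, and the only pole of $H$ is $q=1$. Closing the line to the right gives $\int_\RR H(r+is)\,ds=-2\pi\Res_{q=1}H(q)$. Now apply Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Main estimate}

\begin{lemma}[Domination]\label{lem:bound}
Let $g\geq1$, $m\geq 0$, $r\in(0,1)$ and $t=1-r^2$. For all real $s$,
\[
|H(r+is)|\leq\frac{H(r)}{1+gs^2/t^2}.
\]
\end{lemma}

\begin{proof}
Let $q=r+is$. We have $|q|\geq r$, and $|B(q)|\leq B(r)$ because $|q+\cos\varphi|\geq r+\cos\varphi$. Moreover $|1-q^2|^2=t^2+2(1+r^2)s^2+s^4\geq t^2+2s^2$. Bernoulli's inequality then gives
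\[
\left|\frac{1-q^2}{t}\right|^{g+1}\geq\left(1+\frac{2s^2}{t^2}\right)^{(g+1)/2}\geq1+\frac{gs^2}{t^2}.\qedhere
\]
\end{proof}

\section{The regime $n-2g=\omega(\log n)$}\label{sec:large}

In this section $m/\log n\to\infty$. By Remark~\ref{rem:planar} we may assume that $g\geq1$. Take
\[
\theta=g/n,\qquad r=2\sqrt{\lambda(\theta)},\qquad t=1-r^2=1-4\lambda.
\]
By \eqref{eq:B} and the two expressions for $\theta$ in \eqref{eq:lambda},
\begin{equation}\label{eq:basic}
\frac m{nr^2}=B(r)=A(t)\geq1\qquad\text{and}\qquad 2\theta\leq t\leq3\theta.
\end{equation}
The hypothesis on $m$ enters through its consequence
\begin{equation}\label{eq:N}
N:=nr^2\longrightarrow\infty.
\end{equation}
Indeed, $A(t)\leq1-\log(1-t)=1+\log(n/N)$ by comparison of coefficients, so
\[
m=NA(t)\leq N\log n+N(1-\log N)\leq N\log n+1.
\]

\subsection{The saddle point}

For $0<\re q<1$, set
\[
L(q)=m\log B(q)\qquad\text{and}\qquad\Phi(q)=L(q)-g\log(1-q^2),
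\]
so that $H(q)=e^{\Phi(q)}/(q(1-q^2))$.

\begin{lemma}[Position and width of the saddle]\label{lem:saddle}
We have $\Phi'(r)=0$ and $\Phi''(r)=\sigma^2$, where $\sigma>0$ satisfies
\begin{equation}\label{eq:sigma}
\frac{\sigma^2t^2}{g}=\frac{2t}\theta-\frac2{B(r)}\in[2,6]\qquad\text{and}\qquad\frac1{\sigma rt}=\frac{\sqrt m\,J(\theta)}{4n}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:B} gives $(1-q^2)B'(q)=qB(q)-1/q$. As $m+2g=n$, it follows that
\[
(1-q^2)\Phi'(q)=nq-\frac m{qB(q)}.
\]
This vanishes at $q=r$ by \eqref{eq:basic}. Equivalently, $L'(r)=-2gr/t$. Differentiating once more,
\[
t\,\Phi''(r)=n+nr\left(\frac1r+\frac{L'(r)}m\right)=2n-\frac{2g}{tB(r)}.
\]
This is the first identity in \eqref{eq:sigma}, and the bounds $2$ and $6$ follow from \eqref{eq:basic}. Substituting $B(r)=(1-2\theta)/(4\lambda)$, we get
\[
\sigma^2t^2=\frac{2n}{1-2\theta}\bigl((1-2\theta)(1-4\lambda)-4\theta\lambda\bigr)=\frac{2n^2}m\cdot\frac{2}{\lambda J(\theta)^2},
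\]
which is the second identity because $r^2=4\lambda$.
\end{proof}

\begin{proposition}[The rescaled integral]\label{prop:limit}
As $n\to\infty$,
\[
I_n:=\int_\RR\frac{H(r+iu/\sigma)}{H(r)}\,du\sim2\pi\,\frac{\sqrt g\,(g/e)^g}{g!}.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:bound} and~\ref{lem:saddle}, the integrand is bounded in modulus by $1/(1+u^2/6)$. By dominated convergence, we only have to find its pointwise limit. Fix $u$, and put $s=u/\sigma$ and $q=r+is$. Implied constants may depend on $u$ only. From \eqref{eq:sigma} and $t\leq3g/n$,
\begin{equation}\label{eq:s}
s=O\bigl(t/\sqrt g\bigr)\qquad\text{and hence}\qquad s=O\bigl(\sqrt{t/n}\bigr).
\end{equation}
In particular $s/r=O(N^{-1/2})\to0$, so $q/r\to1$.

We first bound the derivatives of $L$ on the segment $[r,q]$. There, for $k\geq1$, the inequality $\cos\varphi\geq1-2\varphi/\pi$ gives
\[
|B^{(k)}|\leq k!\int_0^{\pi/2}\frac{d\varphi}{(r+\cos\varphi)^{k+1}}\leq\frac\pi2\,\frac{(k-1)!}{r^k}.
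\]
The case $k=1$ shows that $|B-B(r)|=O(|s|/r)\to0$. Since $B(r)\geq1$, we have $|B|\geq B(r)/2$ on the segment for large $n$. Using $m/B(r)=nr^2$, we obtain
\begin{equation}\label{eq:L}
L''=m\left(\frac{B''}B-\frac{B'^2}{B^2}\right)=O(n),\qquad
L'''=m\left(\frac{B'''}B-\frac{3B'B''}{B^2}+\frac{2B'^3}{B^3}\right)=O\Bigl(\frac nr\Bigr).
\end{equation}

Every subsequence has a further subsequence along which $g$ tends to infinity or is constant, so it suffices to treat these two cases.

\medskip\noindent\emph{Growing genus.} By \eqref{eq:s}, we have $(1-q^2)/t=1-2irs/t+s^2/t\to1$. The third derivative of $\log(1-q^2)$ is $O(t^{-3})$ on the line $\re q=r$, because $|1\pm q|\geq1-r\geq t/2$. Taylor's formula, with \eqref{eq:s} and \eqref{eq:L}, now gives
\[
\Phi(q)-\Phi(r)=-\frac{u^2}2+O\left(\frac{n|s|^3}r+\frac{g|s|^3}{t^3}\right)=-\frac{u^2}2+O\left(\frac1{\sqrt N}+\frac1{\sqrt g}\right).
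\]
Hence $H(q)/H(r)\to e^{-u^2/2}$ and $I_n\to\sqrt{2\pi}$. By Stirling's formula, this is the claim.

\medskip\noindent\emph{Fixed genus.} Here $t\to0$, so $r\to1$, $B(r)\to1$, and $t/\theta\to3$ by \eqref{eq:lambda}. Then \eqref{eq:sigma} gives $\sigma t\to2\sqrt g$, so $2rs/t\to u/\sqrt g$. Using $L'(r)=-2gr/t$, \eqref{eq:s} and \eqref{eq:L}, we get
\[
\frac{1-q^2}t\to1-\frac{iu}{\sqrt g}\qquad\text{and}\qquad L(q)-L(r)=-\frac{2igrs}t+O(ns^2)\to-iu\sqrt g.
\]
With $u=w\sqrt g$, it follows that
\[
I_n\to\sqrt g\int_\RR\frac{e^{-igw}}{(1-iw)^{g+1}}\,dw=2\pi\sqrt g\,\frac{g^ge^{-g}}{g!}.
\]
The last equality is Fourier inversion at $x=g$ for the density $x^ge^{-x}/g!$ on $(0,\infty)$, whose characteristic function $(1-iw)^{-g-1}$ is integrable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:integral} reads
\[
E(n,g)=\frac{2^m(2n-1)!!}{(n+1)\,m!}\cdot\frac{H(r)}\sigma\cdot\frac{I_n}\pi.
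\]
Since $m\to\infty$, Stirling's formula applies to the first factor. The second is given exactly by \eqref{eq:basic} and \eqref{eq:sigma}:
\[
\frac{2^m(2n-1)!!}{(n+1)\,m!}\sim\frac1{n\sqrt{\pi m}}\left(\frac{2n}e\right)^n\left(\frac{2e}m\right)^m,\qquad
\frac{H(r)}\sigma=\left(\frac m{4\lambda n}\right)^m\frac{\sqrt m\,J(\theta)}{4n\,t^g}.
\]
The product of the two right-hand sides is
\[
\frac{J(\theta)}{4\sqrt\pi\,n^2}\left(\frac{2n}e\right)^{2g}\lambda^{-m}(1-4\lambda)^{-g}=\frac1{4\sqrt\pi}\,n^{2g-2}e^{nf(\theta)}J(\theta).
\]
Multiplying by $I_n/\pi$ and using Proposition~\ref{prop:limit} gives \eqref{eq:main}.\qed

\section{The regime $n-2g=O(\log n)$}\label{sec:small}

Here there is no need to locate the saddle point.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Note that $g\sim n/2$. Take $r=1/\sqrt g$ and $s=ru$ in Proposition~\ref{prop:integral}. This gives
\[
E(n,g)=\frac{(2n-1)!!}{n+1}\,\frac{(\log n)^m}{m!}\cdot\frac1\pi\int_\RR h_n(u)\,du,\qquad h_n(u)=\left(\frac2{\log n}\right)^m rH\bigl(r(1+iu)\bigr).
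\]
Fix $u$ and let $q=r(1+iu)$. By \eqref{eq:B},
\[
2B(q)=2\log(2/q)+o(1)=\log n+\log2-2\log(1+iu)+o(1).
\]
Hence $(2B(q)/\log n)^m\to2^c(1+iu)^{-2c}$. Also $(1-q^2)^{-g-1}\to e^{(1+iu)^2}$, so
\[
h_n(u)\to2^c(1+iu)^{-2c-1}e^{(1+iu)^2}.
\]
In particular $h_n(0)$ is bounded, and Lemma~\ref{lem:bound} gives $|h_n(u)|\leq h_n(0)/(1+u^2)$. By dominated convergence and the substitution $\zeta=(1+iu)^2$,
\[
\frac1\pi\int_\RR h_n(u)\,du\to\frac{2^c}{2\pi i}\int\zeta^{-c-1}e^\zeta\,d\zeta=\frac{2^c}{\Gamma(c+1)}.
\]
The last equality is Hankel's formula \cite[Appendix~B]{FS}, since $\zeta$ runs counterclockwise along a parabola around the negative real axis. Finally, $(2n-1)!!/(n+1)\sim2^nn!/\sqrt{\pi n^3}$ by Stirling's formula.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Other works about unicellular maps and contour integrals}

Theorems~\ref{thm:main} and~\ref{thm:small} are due to the authors of \cite{EFLW}, and so is the observation that Theorem~\ref{thm:main} is within reach of the saddle-point method. The following works are also close to our argument.
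\begin{itemize}
\item In \cite{ACCR}, the bijection of Chapuy, F\'eray and Fusy \cite{CFF} leads to powers of $\artanh$, whose coefficients are estimated by the local limit theorem. In analytic terms this is integration over a circle, and the parameter $\beta$ there corresponds to our $\sqrt t$. That proof is short, but it does not cover the cases $t\to0$ and $t\to1$, in which the underlying distribution degenerates.
\item General theorems on coefficients of large powers are given in \cite{Gardy}, \cite[Section~VIII.8]{FS} and \cite{FM}. They are organised by the behaviour of the ratio of the index to the exponent, here $g/m$, and need further hypotheses on the series when this ratio is unbounded. Lemma~\ref{lem:bound} is insensitive to this ratio.
\item In \cite{CP}, the Harer--Zagier formula is also integrated along a contour other than a circle, namely a thin rectangle in the variable $2\artanh\sqrt z$. Its sides are estimated separately, for $n-2g$ close to $\log n$.
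\item Parabolic contours are a known tool for the numerical inversion of Laplace transforms \cite{WT}, and dominated convergence is a standard way to carry out Laplace's method.
\end{itemize}
What we add is the use of the elementary integral $B$ to show that one family of parabolas gives a dominating function in every regime.

\subsection{Scope of the method}

The proof of Lemma~\ref{lem:bound} works unchanged for any function $B(q)=\int d\mu(x)/(q+x)$, where $\mu$ is a finite positive measure on $[0,\infty)$. The rest of the argument depends on the exact formula of Lemma~\ref{lem:exact}. The random walk method needs no such formula: it yields a general criterion for linear recurrences \cite{EFLW}, which has since been applied to monotone Hurwitz numbers \cite{BL}. Our argument concerns the asymptotics of $E(n,g)$ and does not replace that criterion.

\end{document}
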